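\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem (informal)}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\imb}{\mathrm{imb}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\alg}[1]{\textnormal{\textbf{#1}}}

\title{The Optimal Supply for Private Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum-weight matching of $n$ agents to $k$ types of goods, each in $s$ copies, under pure $\eps$-joint differential privacy. Hsu, Huang, Roth, Roughgarden and Wu showed that supply $\tilde O(1/(\alpha^3\eps))$ suffices for welfare $\OPT-\alpha n$, and that supply $\Omega(1/\sqrt\alpha)$ is necessary. We determine the right supply up to a constant factor: for failure probability $\gamma$ it is
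\[
\Theta\!\left(\frac{\log(k/\gamma)}{\alpha\eps}\right).
\]
The algorithm attaining this bound takes time exponential in $k$. We also give a polynomial-time algorithm, which needs only an extra term $\log^{3/2}\min\{k,1/\alpha\}$ in the numerator. Finally, for gross substitutes valuations with bundles of size at most $b$, we show that supply $\tilde O(b/(\alpha\eps))$ gives a multiplicative $(1-\alpha)$-approximation up to an inverse polynomial additive term. This is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

Suppose that $k$ types of goods, each in $s$ identical copies, are to be distributed among $n$ agents. Agent $i$ wants at most one good and has a private value $v_{ij}\in[0,1]$ for type $j$. A matching of nearly maximum value reveals too much to be published under differential privacy. Hsu, Huang, Roth, Roughgarden and Wu \cite{HHRRW} showed that the problem can be solved under \emph{joint} differential privacy. In this model each agent learns only her own good, and the goods of all other agents together must reveal little about her values.

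The cost of privacy is measured in supply. Their algorithm reaches welfare $\OPT-\alpha n$ once $s$ is of order $\mathrm{polylog}(n,k,1/\alpha)/(\alpha^3\eps)$, while their lower bound is $s=\Omega(1/\sqrt\alpha)$. Later algorithms for general packing problems depend linearly on $1/\alpha$, but they relax the privacy guarantee or require supply polynomial in $k$. In this paper we close the gap for matchings.

\subsection{Our Techniques and Results}

As in \cite{HHRRW}, we publish prices and let every agent choose for herself. The ascending auction used there spends privacy on each of the roughly $1/\alpha^2$ bids that an agent may make. We locate the prices by a form of binary search, carried out on all goods at once.

In each round we solve the market exactly, under a quadratic penalty that pulls the prices toward the last published estimate. We publish the solution with noise and then double the penalty. Since goods are substitutes, one agent has a bounded effect on the solution in the $\ell_1$ norm, whatever the number of goods. Since demand is monotone, the errors of different rounds add in squares. After logarithmically many rounds the prices are so precise that small random perturbations of the values break almost all ties correctly. No fractional solution has to be rounded.

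The number of rounds still grows with the size of the market. To remove this dependence we first commit most agents to their final goods. A proximity argument shows that half of the uncommitted agents can be committed at almost no cost in welfare or privacy, as long as there are many of them. The remaining problem has size independent of $n$, $s$ and $\alpha$.

\begin{informal}
There is an $\eps$-jointly differentially private algorithm that, with probability $1-\gamma$, outputs a feasible matching of weight at least $\OPT-\alpha n$ whenever
\[
s\ge C\,\frac{\log(k/\gamma)}{\alpha\eps}.
\]
There is one that runs in expected polynomial time whenever
\[
s\ge C\,\frac{\log(k/\gamma)+\log^{3/2}\min\{k,1/\alpha\}}{\alpha\eps}.
\]
\end{informal}

The first bound cannot be improved, even for values in $\{0,1\}$ and for algorithms that do not use prices.

\begin{informal}
For $\eps\le1$ and $\alpha,\gamma,\delta$ below absolute constants, every $(\eps,\delta)$-jointly differentially private algorithm with this guarantee needs
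\[
s=\Omega\!\left(\frac{1}{\alpha\eps}\,\log\frac{1}{3(\gamma/k+\delta/\eps)}\right).
\]
\end{informal}

The polynomial-time algorithm is therefore optimal up to a constant when $\log^{3/2}\min\{k,1/\alpha\}=O(\log(k/\gamma))$, for instance when $\alpha$ is constant. It is always within a factor $O(\sqrt{\log k})$ of optimal. We do not know whether polynomial time can attain the optimal supply in the remaining range.

The price search also works for gross substitutes valuations. If agents want at most $b$ goods, then supply $\tilde O(b/(\alpha\eps))$ gives welfare $(1-\alpha)\OPT-1/\mathrm{poly}(n)$, and supply $\Omega(b/(\alpha\eps))$ is necessary. The bound of \cite{HHRRW} for the weaker guarantee $\OPT-\alpha n$ is $\tilde O(b^3/(\alpha^3\eps))$. Their multiplicative guarantee for matchings requires knowledge of $\OPT$ and a lower bound on the nonzero values. Ours requires neither.

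\subsection{Related Work}

Differential privacy is due to Dwork, McSherry, Nissim and Smith \cite{DMNS}, and its joint version to Kearns, Pai, Roth and Ullman \cite{KPRU}.

Hsu, Huang, Roth and Wu \cite{HHRW} gave jointly private algorithms for separable convex programs. Huang and Zhu \cite{HZ18,HZ19} solved fractional packing problems with supply $\tilde O(\sqrt k/(\alpha\eps))$. They also proved a nearly matching lower bound for agents who may use many resources at once. Chen and Chua \cite{CC} improved the dependence on $k$ under strong duality, allowing some violation of the constraints. All of these upper bounds are for $(\eps,\delta)$-privacy with $\delta>0$. The pure variant in \cite{HZ18} needs supply $\tilde O(k\sqrt n/(\alpha\eps))$. Dinitz, Li, Liu and Zhou \cite{DLLZ} obtain $(2+\eta)$-approximate degree-bounded matchings in general graphs, protecting single edges rather than whole agents.

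Closest to our first algorithm is the work of Cummings, Ligett, Radhakrishnan, Roth and Wu \cite{CLRRW}. They show that a broadcast of $O(k\log n)$ bits can coordinate a nearly maximum many-to-one matching, counting only the first $s$ claimants of each good. They also show that short broadcasts yield pure joint privacy. Selecting the broadcast by the exponential mechanism, as we do in one step, is their idea. By itself it takes exponential time, incurs a loss that grows with $n$, and does not enforce feasibility.

Our price search is an instance of the iterative localization of Feldman, Koren and Talwar \cite{FKT}. Growing regularizers were used to make gradients small by Allen-Zhu \cite{AZ}, and privately by Arora et al.\ \cite{ABGGMU}. Our sensitivity bound is a case of the classical link between order preservation and $\ell_1$ contraction \cite{CT}. We also borrow the restart rule of Liu and Talwar \cite{LT}, tie-breaking by random perturbation \cite{MVV,MPX,HMRRV}, and the generalization property of private algorithms \cite{DFHPRR}. Fixing variables by proximity goes back to Tardos \cite{Tardos}.

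\section{Preliminaries}

\subsection{The Allocation Problem}

Each agent chooses among the \emph{options} $0,1,\dots,k$, where option $0$ means being unmatched and $v_{i0}=0$. An \emph{assignment} $\mu$ gives each agent an option, and its welfare is $\sum_i v_{i\mu(i)}$. The \emph{load} $\ell_j(\mu)$ is the number of agents assigned to good $j\in[k]$. The \emph{overload} is $\ov(\mu)=\sum_{j\in[k]}(\ell_j(\mu)-s)_+$. A \emph{feasible matching} is an assignment without overload, and $\OPT$ is the largest welfare of a feasible matching. For a vector $x$ and a set $S$ we write $x(S)=\sum_{j\in S}x_j$.

Throughout, $0<\eps\le1$, $0<\gamma\le1/2$ and
\[
L=\ln(2k/\gamma).
\]
All hidden constants are absolute. As is customary, we treat real-valued noise as exact.

\subsection{Differential Privacy Preliminaries}

Two inputs are \emph{neighbors} if they differ in the data of one agent. An algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-differentially private} if
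\[
\Pr[\mathcal M(D)\in S]\le e^\eps\Pr[\mathcal M(D')\in S]+\delta
\]
for all neighbors $D,D'$ and all events $S$. An algorithm with one output per agent is \emph{$(\eps,\delta)$-jointly differentially private} if this holds for the outputs of all agents other than the one whose data changed. We omit $\delta$ when it is zero.

The \emph{billboard lemma} of \cite{HHRRW} says that an algorithm is $\eps$-jointly private if each agent's output is a function of her own data and of an $\eps$-private transcript. Our agents also toss private coins. We regard the coins as part of their owner's data, prove privacy for every fixed value of the coins, and then average.

We use the following standard tools; see \cite{DR}.
\begin{itemize}
\item Privacy parameters add under adaptive composition.
\item Adding independent $\Lap(\Delta/\eps)$ noise to each coordinate of a vector of $\ell_1$ sensitivity $\Delta$ is $\eps$-private.
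\item The \emph{exponential mechanism} \cite{MT} is $\eps$-private. Given a finite set $\cP$ and a score of sensitivity $\Delta$, with probability $1-\gamma$ it selects an element whose score is within $2\Delta\ln(|\cP|/\gamma)/\eps$ of the best.
\item \alg{AboveThreshold} is $\eps$-private. It scans $q$ queries of sensitivity one and may halt at one of them. With probability $1-\gamma$, every query that it passes is at most $\theta+e$ and the query at which it halts is at least $\theta-e$. Here $\theta$ is the threshold and $e=O(\ln(2q/\gamma)/\eps)$.
\end{itemize}
We also use two Chernoff bounds for a sum $X$ of independent indicators: $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\,\E X$, and $\Pr[X\le\E X/2]\le e^{-\E X/8}$.

\section{Private Max-Weight Matching}

The problem is trivial if $n\le s$, so assume $n>s$. Let
\[
\kappa=\min\{k,\lceil4n/s\rceil\}.
\]
At most $\kappa$ goods can have load $s/4$ or more.

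It is convenient to penalize overload rather than forbid it. A \emph{market} $w$ specifies values $w_{ij}\in\mathbb R\cup\{-\infty\}$, with at least one finite value per agent. To \emph{commit} an agent to an option is to set her other values to $-\infty$. Uncommitted agents are \emph{free}. Prices lie in $P=[0,2]^k$, and $p_0=0$. Define
\[
W_w(\mu)=\sum_i w_{i\mu(i)}-2\,\ov(\mu),\qquad
G(p)=\sum_i\max_j(w_{ij}-p_j)+s\|p\|_1,
\]
and let $W_w^*=\max_\mu W_w(\mu)$. An assignment is a \emph{best response} to $p$ if it gives each agent $i$ an option maximizing $w_{ij}-p_j$. In a \emph{fractional} best response an agent may be split among such options. We write $\mu_p$ for the best response that breaks ties by smallest index.

The \emph{imbalance} of a load vector $\ell$ at prices $p$ on a set $A\subseteq[k]$ is
\[
\imb_A(\ell,p)=\sum_{j\in A}\Big((s-\ell_j)_+\mathbf 1[p_j>0]+(\ell_j-s)_+\mathbf 1[p_j<2]\Big).
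\]
We omit $A$ when $A=[k]$, and we write $\imb_A(\mu,p)$ for $\imb_A(\ell(\mu),p)$. For a best response $\mu$ to $p$, with loads $\ell$,
\begin{equation}\label{eq:gap}
G(p)-W_w(\mu)=\sum_j\big(p_j(s-\ell_j)_++(2-p_j)(\ell_j-s)_+\big)\le2\,\imb(\mu,p).
\end{equation}
Duality and integrality for the transportation problem give $W_w^*=\min_P G$. Every optimal assignment is a best response, with imbalance zero, to every minimizer $p^*$ of $G$.

\subsection{Overview of the Algorithm}

The algorithm has four subroutines. In them, $m$ is a public upper bound on the number of free agents, and $K\ge1$ bounds the number of positive prices. A subroutine may be called with its own $\eps$ and $\gamma$, in which case $L$ refers to that $\gamma$.

\paragraph{Perturb$(\rho)$.}
Given $\rho\in(0,1/2]$, put $\eta=\rho/\ln(2k+2)$ and $\tau=1/\lceil1/(\eta\rho)\rceil$. Each free agent privately adds an independent exponential variable $\xi_{ij}$ of mean $\eta$ to each of her $k+1$ values. Call the resulting market $w$. The \emph{grid} is $P\cap\tau\mathbb Z^k$, and $\cP_K$ is the set of grid points with at most $K$ nonzero coordinates. Put
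\[
U=12\rho m+\log_2(|\cP_K|/\gamma).
\]
Since $|\cP_K|\le(1+2k/\tau)^K$, we have $U=O(\rho m+K(L+\ln(1/\rho)))$.

\paragraph{Localize$(A,\sigma,T)$.}
Let $P_A$ be the set of prices in $P$ that vanish outside $A$. Start from $c^0=0$. For $t=1,\dots,T$, put $\lambda_t=2^t\sigma$ and compute
\[
p^t=\operatorname*{argmin}_{p\in P_A}\ G(p)+\frac{\lambda_t}{2}\|p-c^{t-1}\|_2^2,
\qquad c^t=p^t+\zeta^t/\lambda_t.
\]
Here the $\zeta^t_j$ are independent $\Lap(\sigma)$ variables for $j\in A$, and are zero elsewhere. Return $c^T$. Each round is a convex quadratic program.

\paragraph{FindPrices$(A,K)$.}
Put $T=\lceil\log_2(2\ln(8k)/\tau)\rceil$, $\sigma=8T/\eps$ and $E_0=32\sigma K\sqrt T+2U$. An \emph{attempt} runs \alg{Localize} and rounds the result to a nearest grid point $c$. It \emph{accepts} if
\[
\imb_A(\mu_c,c)+\Lap(8/\eps)\le E_0.
\]
If the attempt accepts, publish $c$. Otherwise, give up and publish $0$ with probability $\gamma$, and make a new attempt with probability $1-\gamma$. Nothing else is published.

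\paragraph{Halve$(m)$.}
Put $N=\eps m$, $\eps'=\eps N^{-1/4}$, $\gamma'=\gamma/N$, $\rho=N^{-2}$ and $M=m/(16k^2)$.
\begin{enumerate}
\item Run \alg{Perturb}$(\rho)$ and \alg{FindPrices}$([k],k)$ with parameters $\eps',\gamma'$. Let $\mu$ be the best response to the published prices in the perturbed market.
\item Each free agent draws $u_i$ uniformly from $[0,1]$. For an ordered pair $(a,a')$ of distinct options, each free agent with $\mu(i)=a$ has the \emph{key} $v_{ia'}-v_{ia}+\rho u_i$.
\item For each pair, let $\theta$ descend from $2$ in steps of $\rho^2$ until it passes $-1$. Run \alg{AboveThreshold} on the numbers of keys that are at least $\theta$, with threshold $2M$ and parameters $\eps'/k^2,\gamma'/k^2$. The agents whose keys are at least the halting value of $\theta$ are \emph{selected} for the pair. If the scan never halts, all free agents at $a$ are selected.
\item Commit each free agent who was selected for no pair to $\mu(i)$. Discard the perturbations.
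\end{enumerate}

\paragraph{The algorithm Match.}
Let $N_0=(C_0kL)^8$ and $B=C_0L/\eps$, where $C_0$ is a large constant.
\begin{enumerate}
\item Set $m=n$. While $\eps m\ge N_0$, run \alg{Halve}$(m)$ and replace $m$ by $m/2$.
\item Run \alg{Perturb}$(\rho)$ with $\rho=\min\{1/2,\kappa/(\eps m)\}$ and $K=\kappa$.
\item Publish prices $c$ in one of two ways.
\begin{enumerate}
\item \emph{Exhaustive version.} Apply the exponential mechanism to $\cP_\kappa$ with score $-\imb(\mu_c,c)$.
\item \emph{Fast version.} Let $\mu^*$ be the lexicographically first maximizer of $W_w$. Publish $A=\{j:\ell_j(\mu^*)+\Lap(2/\eps)\ge s/2\}$ and run \alg{FindPrices}$(A,\kappa)$.
\end{enumerate}
\item Publish $\hat\ell_j=\ell_j(\mu_c)+2B+\Lap(2/\eps)$ for each good $j$. Each agent with $\mu_c(i)=j$ withdraws independently with probability $r_j=\min\{1,2(\hat\ell_j-s)_+/s\}$, and otherwise receives $j$.
\end{enumerate}

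\subsection{Privacy Analysis}

In \alg{Localize}, put $z^t=\lambda_t(p^t-c^{t-1})$. The optimality conditions for $p^t$ say that some fractional best response to $p^t$ has loads $d^t$ satisfying, for all $j\in A$,
\begin{equation}\label{eq:kkt}
d^t_j-s\ge z^t_j\ \text{ if }p^t_j>0,\qquad
d^t_j-s\le z^t_j\ \text{ if }p^t_j<2.
\end{equation}

\begin{lemma}\label{lem:sens}
For fixed $c^{t-1}$, the vector $\lambda_tp^t$ has $\ell_1$ sensitivity at most $2$. Hence \alg{Localize} is $(2T/\sigma)$-private.
\end{lemma}

\begin{proof}
Let $p,p'$ be the solutions for two neighboring markets, and let $d,d'$ be the loads in \eqref{eq:kkt}. Put $S=\{j:p_j>p'_j\}$.

Consider an agent whose data is unchanged. Suppose that $a$ is best for her at $p$ and $a'$ is best at $p'$. Adding the two optimality inequalities gives $p_{a'}-p'_{a'}\ge p_a-p'_a$, so $a\in S$ implies $a'\in S$. She therefore contributes no more to $d(S)$ than to $d'(S)$. The changed agent contributes at most one to $d(S)$.

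For $j\in S$ we have $p_j>0$ and $p'_j<2$. Thus \eqref{eq:kkt} gives
\[
\lambda_t\sum_{j\in S}(p_j-p'_j)\le d(S)-d'(S)\le1.
\]
Exchanging the two markets bounds the remaining coordinates.
\end{proof}

To compare two assignments $\mu$ and $\nu$, draw an arc $\mu(i)\to\nu(i)$ for each agent on whom they differ. The arcs decompose into \emph{pieces}: simple cycles, and simple paths that start at an option whose load falls and end at one whose load rises.

\begin{lemma}\label{lem:loads}
The loads of the lexicographically first optimal assignment have $\ell_1$ sensitivity at most $2$.
\end{lemma}

\begin{proof}
Let $\mu,\nu$ be these assignments in two markets that differ in agent $i$. Suppose that some piece does not involve $i$. Perform its moves in $\mu$ and undo them in $\nu$. The sum of the two total values is unchanged. The sum of the overloads does not increase, by convexity. So both new assignments are optimal in their markets. One of them is lexicographically earlier than the assignment it replaced, a contradiction. Hence there is at most one piece.
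\end{proof}

\begin{theorem}\label{thm:privacy}
Both versions of \alg{Match} are $4\eps$-jointly differentially private.
\end{theorem}

\begin{proof}
For fixed $c$, the loads of $\mu_c$ and the quantity $\imb_A(\mu_c,c)$ have sensitivity $2$. By Lemma~\ref{lem:sens}, one attempt of \alg{FindPrices} is therefore $\eps/2$-private. Let $q_c$ be the probability that an attempt accepts with prices $c$, and let $q=\sum_cq_c$. Then \alg{FindPrices} accepts $c$, or gives up, with respective probabilities
\begin{equation}\label{eq:restart}
\frac{q_c}{\gamma+(1-\gamma)q}\qquad\text{and}\qquad\frac{\gamma(1-q)}{\gamma+(1-\gamma)q}.
\end{equation}
Between neighbors, each numerator and denominator changes by a factor of at most $e^{\eps/2}$. So \alg{FindPrices} is $\eps$-private.

An agent's commitment and her choices depend only on her values, her coins and the transcript. Thus, given the transcript so far, neighboring inputs yield neighboring markets, and composition applies.

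There are at most $2k^2$ pairs of options, so \alg{Halve} costs at most $3\eps N^{-1/4}$. The values of $N$ form a geometric sequence with all terms at least $N_0$, so Step 1 costs at most $\eps$. Step 3 costs at most $2\eps$, using Lemma~\ref{lem:loads} for the fast version. Step 4 costs $\eps$. The billboard lemma completes the proof.
\end{proof}

\subsection{Utility Analysis}

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Suppose $n>s\ge CL/\eps$, and run \alg{Match} with $\eps$ and $\gamma$ divided by a suitable constant. Then it is $\eps$-jointly differentially private, and with probability at least $1-\gamma$ it outputs a feasible matching with the following welfare.
\begin{enumerate}
\item[(a)] The exhaustive version achieves $\OPT-C\kappa L/\eps$, in expected time $(2kL)^{O(\kappa)}\mathrm{poly}(n,k)$.
\item[(b)] The fast version achieves
\[
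\OPT-\frac{C\kappa}{\eps}\Big(L+\ln^{3/2}\big(2+\min\{k,\eps n/\kappa\}\big)\Big),
\]
in expected polynomial time.
\end{enumerate}
In particular, for $\alpha\in(0,1)$ and a large constant $C'$, the welfare is at least $\OPT-\alpha n$ if $s\ge C'L/(\alpha\eps)$ in case (a), and if $s\ge C'(L+\ln^{3/2}\min\{k,1/\alpha\})/(\alpha\eps)$ in case (b).
\end{theorem}

We prove four lemmas first. Call an agent \emph{undecided} at $p$ if her two largest utilities $w_{ij}-p_j$ differ by at most $2\tau$. Let $\Xi$ be the sum of $\max_j\xi_{ij}$ over the free agents.

\begin{lemma}\label{lem:perturb}
With probability at least $1-2\gamma$, the market produced by \alg{Perturb} is \emph{regular}, in the following sense: $\Xi\le2\rho(m+L)$, and at every point of $\cP_K$ the best response is unique and at most $U$ agents are undecided.
\end{lemma}

\begin{proof}
For each free agent, $\E\exp(\max_j\xi_{ij}/(2\eta))\le2(k+1)$. By Markov's inequality, with probability $1-\gamma$,
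\[
\Xi\le2\eta\big(m\ln(2k+2)+\ln(1/\gamma)\big)\le2\rho(m+L).
\]

Fix $p$, a free agent and an option $j$, and condition on her other perturbations. By memorylessness, the probability that $j$ wins by more than $2\tau$ is at least $e^{-2\tau/\eta}$ times the probability that it wins. Summing over $j$, she is undecided with probability at most $2\tau/\eta\le2\rho$. These events are independent across agents. So more than $U$ agents are undecided at $p$ with probability at most $2^{-U}\le\gamma/|\cP_K|$. Take a union bound over $\cP_K$. Exact ties at grid points have probability zero.
\end{proof}

We record how regularity is used. Let $d$ be the loads of a fractional best response to some $p\in P$. Let $c\in\cP_K$ satisfy $\|c-p\|_\infty\le\tau$, with $c_j=p_j$ whenever $p_j\in\{0,2\}$. An agent who is not undecided at $c$ has the same unique best option at $p$. Therefore
\begin{equation}\label{eq:round}
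\imb_A(\mu_c,c)\le\imb_A(d,p)+2U.
\end{equation}

\begin{lemma}\label{lem:find}
Suppose that $w$ is regular, $|A|\le K$ and $\rho m\le K/\eps$. Then \alg{FindPrices} makes $O(1)$ attempts in expectation. With probability $1-O(\gamma)$ it returns a grid point $c\in P_A$ with
\[
\imb_A(\mu_c,c)=O\Big(\frac K\eps\big(L+\ln^{3/2}(1/\rho)\big)\Big).
\]
\end{lemma}

\begin{proof}
Consider one attempt. The vector $-z^t$ is a subgradient at $p^t$ of the convex function $G$ restricted to $P_A$. Hence $\langle z^{t+1}-z^t,\,p^{t+1}-p^t\rangle\le0$. By definition,
\begin{equation}\label{eq:step}
\lambda_{t+1}(p^{t+1}-p^t)=z^{t+1}+2\zeta^t.
\end{equation}
So $\langle z^{t+1}-z^t,\,z^{t+1}+2\zeta^t\rangle\le0$. This says that $z^{t+1}$ lies in the ball having the segment from $z^t$ to $-2\zeta^t$ as a diameter. By the parallelogram law,
\[
\|z^{t+1}\|_2\le\tfrac12\|z^t-2\zeta^t\|_2+\tfrac12\|z^t+2\zeta^t\|_2
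\le\sqrt{\|z^t\|_2^2+4\|\zeta^t\|_2^2}.
\]
We have $\|z^1\|_\infty\le4\sigma$ and $\E\|\zeta^t\|_2^2\le2\sigma^2K$. Thus $\E\|z^T\|_2^2\le16\sigma^2KT$, and $\E\|z^T\|_1\le4\sigma K\sqrt T$. By \eqref{eq:kkt} and Markov's inequality, with probability at least $7/8$,
\[
\imb_A(d^T,p^T)\le\|z^T\|_1\le32\sigma K\sqrt T.
\]

Also $\|c^T-p^T\|_\infty<\tau/2$, except with probability $k\exp(-2^T\tau/2)\le1/8$. When both events hold, \eqref{eq:round} applies to the rounded prices $c$ and gives $\imb_A(\mu_c,c)\le E_0$. The test noise is negative with probability $1/2$, so an attempt accepts with probability $q\ge3/8$.

By \eqref{eq:restart}, the procedure gives up with probability $O(\gamma)$. A single attempt accepts prices of imbalance above $E_0+8\ln(1/\gamma)/\eps$ with probability at most $\gamma$, so the procedure does so with probability $O(\gamma)$.

Finally, $T=O(\ln(1/\rho)+\ln\ln(8k))$, so $T^{3/2}=O(\ln^{3/2}(1/\rho)+L)$. Substituting this and the bound on $U$ into $E_0$ proves the lemma.
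\end{proof}

The next lemma shows that an almost balanced best response is close to an optimal assignment.

\begin{lemma}\label{lem:prox}
If $\mu$ is a best response to $p$ and $\imb(\mu,p)\le E$, then some maximizer of $W_w$ differs from $\mu$ on at most $kE$ agents.
\end{lemma}

\begin{proof}
Let $y$ be the integer vector nearest to $\ell(\mu)$ such that $y_j\ge s$ when $p_j>0$ and $y_j\le s$ when $p_j<2$. Then $\|y-\ell(\mu)\|_1\le E$. Choose a maximizer $\nu$ that differs from $\mu$ on as few agents as possible, and decompose the difference into pieces. Undoing any piece in $\nu$ must strictly decrease $W_w$.

Since $\mu$ is a best response, undoing a cycle does not decrease the total value. So there are no cycles.

Undoing a path from $a$ to $a'$ changes the total value by at least $p_a-p_{a'}$. If $a=0$ or $\ell_a(\nu)<y_a$, the penalty at $a$ increases by at most $p_a$. If $a'=0$ or $\ell_{a'}(\nu)>y_{a'}$, the penalty at $a'$ decreases by at least $p_{a'}$. These two conditions cannot both hold. So every path starts at a good $a$ with $\ell_a(\nu)\ge y_a$, or ends at a good $a'$ with $\ell_{a'}(\nu)\le y_{a'}$.

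At most $|\ell_j(\mu)-y_j|$ paths start or end at good $j$ in this way. Hence there are at most $E$ paths, each with at most $k$ arcs.
\end{proof}

From now on, $v$ denotes the unperturbed market with the commitments made so far.

\begin{lemma}\label{lem:halve}
Suppose that at most $m$ agents are free and $N=\eps m\ge N_0$. With probability $1-O(\gamma/N)$, \alg{Halve} leaves at most $m/2$ agents free and decreases $W_v^*$ by $O(1/(\eps N))$.
\end{lemma}

\begin{proof}
Note that $\rho m=1/(\eps N)$ and $M=N/(16k^2\eps)$. Since $N\ge(C_0kL)^8$, any quantity that is $O(k^2L\sqrt N/\eps)$ is at most $M$ when $C_0$ is large. The following statements all hold with probability $1-O(\gamma')$.
\begin{itemize}
\item The perturbed market $w$ is regular, so $\Xi=O(\rho m)$.
\item The assignment $\mu$ has imbalance $E=O(kL\sqrt N/\eps)$, by Lemma~\ref{lem:find}. So $kE\le M$.
\item Every run of \alg{AboveThreshold} has error $O(k^2(L+\ln N)/\eps')\le M$.
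\item For each pair, at most $M$ keys lie between any two consecutive values of $\theta$. Indeed, the expected number is at most $\rho m\le M/6$, there are $O(k^2N^4)$ such intervals in all, and $M\ge N^{3/4}$.
\end{itemize}
If a scan halts, it therefore selects between $M$ and $4M$ agents. If it does not halt, it selects at most $3M$. At most $2k^2\cdot4M=m/2$ agents remain free.

By Lemma~\ref{lem:prox}, some maximizer $\nu$ of $W_w$ differs from $\mu$ on at most $M$ agents, whom we call \emph{movers}. Before the new commitments, $W_v(\nu)\ge W_w^*-\Xi\ge W_v^*-\Xi$.

Suppose that a mover $i$, with $\mu(i)=a$ and $\nu(i)=a'$, is newly committed. She was not selected for $(a,a')$, so at least $M$ other agents were. One of them, say $i'$, is not a mover. Her key is larger, so
\[
v_{i'a'}-v_{i'a}\ge v_{ia'}-v_{ia}-\rho.
\]
Modify $\nu$ by assigning $i$ to $a$ and $i'$ to $a'$. This preserves the loads and the number of movers, and it loses at most $\rho$ in value. After at most $M$ such exchanges, $\nu$ respects all commitments. The total loss is at most $\Xi+\rho M=O(1/(\eps N))$.
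\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:privacy} and rescaling, it suffices to prove the bounds with failure probability $O(\gamma)$.

\emph{Steps 1 and 2.} Initially $W_v^*\ge\OPT$. Sum Lemma~\ref{lem:halve} over the geometric sequence of values of $N$. With probability $1-O(\gamma)$, after Step 1 at most $m\le\min\{n,N_0/\eps\}$ agents are free and $W_v^*\ge\OPT-O(1/\eps)$.

We have $1/\rho\le\max\{2,\min\{N_0,\eps n/\kappa\}\}$ and $\ln N_0=O(\ln(2k)+\ln L)$. Hence
\[
\ln(1/\rho)=O(L),\qquad
\ln^{3/2}(1/\rho)=O\big(L+\ln^{3/2}(2+\min\{k,\eps n/\kappa\})\big).
\]
Condition on $w$ being regular. Then $\Xi$ and $U$ are both $O(\kappa L/\eps)$. Let $p^*$ minimize $G$. It is positive only on goods with load at least $s$ in the optimal assignment $\mu^*$, and there are at most $\kappa$ such goods.

\emph{Step 3(a).} A grid point nearest to $p^*$ lies in $\cP_\kappa$, and has imbalance at most $2U$ by \eqref{eq:round}. Also $|\cP_\kappa|=(2kL)^{O(\kappa)}$. With probability $1-\gamma$, the exponential mechanism thus returns $c$ with $\imb(\mu_c,c)=O(\kappa L/\eps)$.

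\emph{Step 3(b).} With probability $1-\gamma$, all noise terms in the definition of $A$ are at most $s/4$ in magnitude. Then $|A|\le\kappa$, and every good outside $A$ has $\ell_j(\mu^*)<s$ and $p_j^*=0$. Lemma~\ref{lem:find} bounds $\imb_A(\mu_c,c)$. It remains to bound the imbalance outside $A$, which is the overload there.

Put $S=\{j:c_j>p^*_j\}\subseteq A$. Suppose that an agent has $\mu^*(i)=a$ and $\mu_c(i)=a'\ne a$. The best response to $c$ is unique, so $c_a-p^*_a>c_{a'}-p^*_{a'}$. Thus nobody enters $S$ from outside, and everyone who moves to a good outside $A$ comes from $S$. For $j\in S$ we have $c_j>0$, and also $p^*_j<2$, so $\ell_j(\mu^*)\le s$. The overload outside $A$ is therefore at most
\[
\sum_{j\in S}\big(\ell_j(\mu^*)-\ell_j(\mu_c)\big)\le\sum_{j\in S}\big(s-\ell_j(\mu_c)\big)\le\imb_A(\mu_c,c).
\]
Hence $\imb(\mu_c,c)\le2\,\imb_A(\mu_c,c)$.

\emph{Step 4.} In either version, \eqref{eq:gap} gives
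\[
\sum_iv_{i\mu_c(i)}-2\,\ov(\mu_c)\ge W_w^*-2\,\imb(\mu_c,c)-\Xi\ge\OPT-R,
\]
where $R$ has the order of the loss claimed in the theorem. Removing $\ov(\mu_c)$ agents makes $\mu_c$ feasible, so $\sum_iv_{i\mu_c(i)}-\ov(\mu_c)\le\OPT$. Therefore $\ov(\mu_c)\le R$, and $\mu_c$ has welfare at least $\OPT-R$.

Write $\ell_j=\ell_j(\mu_c)$. With probability $1-\gamma$, we have $\ell_j+B\le\hat\ell_j\le\ell_j+3B$ for all $j$. Suppose $\ell_j>s$. Then either $r_j=1$, or the expected number of withdrawals from $j$ is at least $2(\ell_j-s)+2B$. So at least $\ell_j-s$ agents withdraw, except with probability $e^{-B/4}\le\gamma/k$. This proves feasibility.

Considering $\ell_j\le2s$ and $\ell_j>2s$ separately shows that $r_j\ell_j\le4(\ell_j-s)_++12B$. Moreover, $r_j=0$ unless $\ell_j>s-3B\ge s/2$, which holds for at most $\kappa$ goods. The expected total number of withdrawals is thus at most $4R+12B\kappa$. With probability $1-\gamma$ the actual number is $O(R+B\kappa)$. Each withdrawal costs at most one, which proves the welfare bounds.

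\emph{Running time.} There are $O(\log n)$ calls to \alg{FindPrices}. Consider a call with failure parameter $\gamma''$. The hypotheses of Lemma~\ref{lem:find} fail with probability $O(\gamma'')$, including failures in earlier calls to \alg{Halve}. Even then the expected number of attempts is at most $1/\gamma''$. So each call makes $O(1)$ attempts in expectation. All other work is polynomial, apart from the enumeration of $\cP_\kappa$ in version (a).

\emph{The supply bounds.} Put $x=\eps n/\kappa\ge\eps s/5$. In case (a) the loss divided by $n$ is $CL/x\le\alpha$. In case (b) it is $C(L+\ln^{3/2}(2+\min\{k,x\}))/x$. If $k\le1/\alpha$, this is at most $\alpha$ directly. Otherwise use $\ln^{3/2}(2+x)=O(\ln^{3/2}(2+1/\alpha)+\sqrt{\alpha x})$, which holds for $\alpha x\ge1$, together with $\alpha x\ge C'/5$.
\end{proof}

\section{Extension to Gross Substitute Valuations}

Now each agent has a valuation $v_i$ on bundles of goods, with values in $[0,1]$ and $v_i(\emptyset)=0$. The value of a bundle depends only on its \emph{count vector}, which lists the number of copies of each type. We assume that agents want at most $b$ goods:
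\[
v_i(X)=\max\{v_i(Y):Y\subseteq X,\ |Y|\le b\}.
\]
We also assume the gross substitutes condition of Kelso and Crawford \cite{KC}. By a theorem of Fujishige and Yang \cite{FY}, it is equivalent to the following exchange property. For all bundles $X,Y$ and all $g\in X\setminus Y$, there is $h\in(Y\setminus X)\cup\{\emptyset\}$ with
\[
v_i(X)+v_i(Y)\le v_i(X-g+h)+v_i(Y+g-h).
\]
A bundle is \emph{demanded} if it maximizes value minus price. If $X$ and $Y$ are demanded at the same prices, then so are the two exchanged bundles. Unit demand is the case $b=1$.

\begin{theorem}\label{thm:gs}
Let $\alpha,\beta\in(0,1)$, and suppose that
\[
s\ge\frac{Cb}{\alpha\eps}\ln^3\frac{2nkb}{\beta\gamma}.
\]
There is an $\eps$-jointly differentially private algorithm, running in polynomial time given value oracles, that with probability at least $1-\gamma$ outputs a feasible allocation of welfare at least $(1-\alpha)\OPT-\beta$.
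\end{theorem}

The algorithm is a single run of \alg{Localize}. Put $\eta=\beta/(nb)$ and $\tau=\eta\gamma/(24nkb^3)$. Let $T\ge1$ be the least integer with $2^{-T}\ln(2kT/\gamma)\le\tau$, and put
\[
\Lambda=\ln(2kT/\gamma),\qquad\sigma=2bT/\eps,\qquad E=4T\sigma\Lambda.
\]
For large $C$ we have $2E\le\alpha s$. Each agent draws private surcharges $\xi_{ij}$, independent and uniform in $(0,\eta]$, and treats each copy of type $j$ as costing $p_j+\xi_{ij}$. These costs are positive, so demanded bundles have size at most $b$. Run \alg{Localize}$([k],\sigma,T)$ with
\[
G(p)=\sum_i\max_X\big(v_i(X)-(p+\xi_i)(X)\big)+(s-E)\|p\|_1.
\]
Publish the projection $c$ of $c^T$ onto $P$. Each agent takes a bundle that she demands at $c$. Conditions \eqref{eq:kkt} hold with $s-E$ in place of $s$.

\begin{lemma}\label{lem:subst}
Let $\theta\ge0$ and $S=\{j:p_j-p'_j>\theta\}$. If an agent demands count vector $x$ at $p$ and $x'$ at $p'$, then $x(S)\le x'(S)$.
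\end{lemma}

\begin{proof}
Regard $f=p-p'$ as a function on individual goods, with $f_\emptyset=0$, and regard $S$ as a set of individual goods. We first show that among the bundles demanded at any fixed prices, a maximizer of $f$ maximizes $|X\cap S|$, and a minimizer of $f$ minimizes it.

If not, there are demanded bundles $X,Y$ with $|X\cap S|>|Y\cap S|$ such that $Y$ maximizes $f$ or $X$ minimizes $f$. Choose such a pair with the smallest symmetric difference. Apply the exchange property to some $g\in(X\setminus Y)\cap S$. Extremality gives $f_h\ge f_g$, so $h\in S$. Replace $X$ by $X-g+h$ if $Y$ is a maximizer, and replace $Y$ by $Y+g-h$ otherwise. The result is a closer pair of the same kind, a contradiction.

Now move along the segment from $p'$ to $p$. Finitely many points divide it into open intervals on which the set of demanded bundles is constant. A bundle demanded on an interval is demanded at both of its ends. It minimizes $f$ among the bundles demanded at the initial end, and maximizes $f$ among those demanded at the final end. By the first part, the number of goods demanded from $S$ never increases along the segment.
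\end{proof}

\begin{lemma}\label{lem:sup}
For $1\le t<T$, we have $\|z^{t+1}\|_\infty\le\|z^t\|_\infty+4\|\zeta^t\|_\infty$.
\end{lemma}

\begin{proof}
Let $\Delta=\max_j(p^{t+1}_j-p^t_j)$. If $\Delta>0$, let $S$ be the set where this maximum is attained. By \eqref{eq:kkt} and Lemma~\ref{lem:subst},
\[
z^{t+1}(S)-z^t(S)\le d^{t+1}(S)-d^t(S)\le0.
\]
So $z^{t+1}_j\le z^t_j$ for some $j\in S$, and \eqref{eq:step} gives $\lambda_{t+1}\Delta\le\|z^t\|_\infty+2\|\zeta^t\|_\infty$. This bound is trivial if $\Delta\le0$. Applying \eqref{eq:step} again bounds every coordinate of $z^{t+1}$ from above as claimed. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
By Lemma~\ref{lem:subst} with $\theta=0$, the proof of Lemma~\ref{lem:sens} applies, with the changed agent contributing at most $b$. So the sensitivity is $2b$, and $c$ is $\eps$-private with respect to an agent's valuation and surcharges. Joint privacy follows from the billboard lemma.

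With probability $1-\gamma/2$, all coordinates of all $\zeta^t$ have magnitude at most $\sigma\Lambda$. Then $\|c-p^T\|_\infty\le\tau$. Also $\|z^T\|_\infty\le E$, by Lemma~\ref{lem:sup} and $\|z^1\|_\infty\le4\sigma$.

Here we call an agent undecided at $c$ if two bundles of size at most $b$, with different count vectors, both have utility within $2b\tau$ of her maximum. Fix $c$, a type $j$ and counts $0\le a<a'\le b$, and condition on her other surcharges. Among bundles of size at most $b$, compare the best utility with $a$ copies of $j$ to the best with $a'$ copies. They differ by at most $2b\tau$ only if $\xi_{ij}$ lies in a fixed interval of length $4b\tau$. So she is undecided at a fixed $c$ with probability at most $4kb^3\tau/\eta=\gamma/(6n)$.

The published $c$ does depend on $\xi_i$. However, rerunning the algorithm with an independent copy of $\xi_i$ changes the distribution of $c$ by a factor of at most $e^\eps<3$. Hence, with probability $1-\gamma/2$, nobody is undecided at the published prices.

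On these events, each agent's count vector is the only one she demands at $p=p^T$, so the loads are exactly $d^T$. By \eqref{eq:kkt}, goods with $p_j<2$ have load at most $s$, and goods with $p_j>0$ have load at least $s-2E$. Goods with $p_j=2$ are not demanded. In particular the allocation is feasible.

Put $V=\sum_i\max_X(v_i(X)-p(X))\ge0$, so that $\OPT\le V+s\|p\|_1$. The surcharges cost each agent at most $b\eta$ in utility. The welfare is therefore at least
\[
V-nb\eta+(s-2E)\|p\|_1\ge(1-2E/s)\OPT-\beta\ge(1-\alpha)\OPT-\beta.
\]

For gross substitutes, the greedy algorithm finds a demanded bundle, and thus a subgradient of $G$. So the ellipsoid method computes $p^t$ to $\ell_1$ accuracy $1/\lambda_t$ in polynomial time. This error at most doubles the sensitivity and can be counted as part of $\zeta^t$, which changes only the constants.
\end{proof}

\section{Lower Bounds}

Both bounds use the following consequence of joint privacy. Changing the data of $\Delta$ agents changes the probability of any event about the \emph{other} agents' outputs from $\pi$ to at least
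\begin{equation}\label{eq:group}
e^{-\eps\Delta}\pi-\delta/\eps.
\end{equation}
To see this, apply the definition $\Delta$ times and use $\sum_{t\ge1}e^{-\eps t}\le1/\eps$.

\subsection{Matchings}

A jointly private algorithm can protect the supply by turning late arrivals away, so adding agents does not by itself force an overload. We therefore hide from the algorithm which agents are the additional ones.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le10^{-7}$, $\gamma,\delta\le0.01$, $\eps\le1$ and $n=2ks$. Suppose that an $(\eps,\delta)$-jointly differentially private algorithm, on every input with values in $\{0,1\}$, outputs a feasible matching of welfare at least $\OPT-\alpha n$ with probability at least $1-\gamma$. Then
\[
s\ge\frac{1}{400\,\alpha\eps}\,\ln\frac{1}{3(\gamma/k+\delta/\eps)}.
\]
\end{theorem}

\begin{proof}
Put $a=\lfloor200\alpha s\rfloor$ and $\Delta=\max\{1,2a\}\le s$. For each good $j$, fix a separate group of $s+\Delta$ agents. Choose $s$ of them uniformly at random as the \emph{core}, and choose a uniform bit $x_j$. All these choices are independent. Core agents have value one for good $j$, and the other $\Delta$ members of the group have value $x_j$ for it. All other values are zero. Thus $\OPT=ks$.

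Let $Z_j$ be the event that at most $a$ core agents of group $j$ fail to receive good $j$. If $x_j=0$ and $Z_j$ fails, then good $j$ loses more than $200\alpha s$ in welfare. When the algorithm succeeds, this happens for at most $k/100$ goods. So, for a uniformly random $j$,
\begin{equation}\label{eq:light}
\Pr[x_j=0,\ \neg Z_j]\le0.02,\qquad\Pr[x_j=0,\ Z_j]\ge0.48.
\end{equation}

If $x_j=1$, then the input, and hence the output, is independent of the core of group $j$. A feasible output leaves some set $Y$ of $\Delta$ group members without good $j$. For $Z_j$ to hold, at most $a$ members of $Y$ can be in the core.

Suppose first that $a=0$. The single member of $Y$ avoids the core with probability $1/(s+1)\le1/2$. So $\Pr[x_j=1,Z_j]\le\gamma+1/4$. Joint privacy and \eqref{eq:light} give $\Pr[x_j=1,\neg Z_j]\le0.02e+\delta/2$ for a random $j$. These two bounds sum to less than $1/2$, a contradiction. Hence $a\ge1$ and $\Delta=2a\le400\alpha s$.

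Put $r=e^{-\eps\Delta}$ and $F_j=\{x_j=1\}\cap Z_j$. For $F_j$ to hold with a feasible output, at least $a$ members of $Y$ must avoid the core. Therefore
\[
\Pr[F_j,\ \text{output feasible}]\le\binom{2a}{a}\Big(\frac{\Delta}{s+\Delta}\Big)^a\le(1600\alpha)^a\le\frac{e^{-2a}}{100}\le\frac r{100}.
\]
Let $J$ be an independent uniformly random set of $h=\min\{k,\lceil1/r\rceil\}$ goods, and let $F=\bigcup_{j\in J}F_j$. Since $hr\le2$,
\begin{equation}\label{eq:upperF}
\Pr[F]\le\gamma+hr/100\le0.03.
\end{equation}

We now bound $\Pr[F]$ from below. Let $H_j$ be the event that $j\in J$, that $Z_j$ holds, and that $F_{j'}$ fails for all other $j'\in J$. By \eqref{eq:light} and \eqref{eq:upperF},
\[
\sum_j\Pr[H_j,\ x_j=0]\ge h(0.48-\Pr[F])\ge0.45h.
\]
Condition on $J$, on the cores and on all bits except $x_j$. Then $H_j$ depends only on the outputs of core agents, while flipping $x_j$ changes the data of $\Delta$ agents outside the cores. So \eqref{eq:group} applies. The events $H_j\cap\{x_j=1\}$ are disjoint and contained in $F$, whence
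\[
\Pr[F]\ge\sum_j\Pr[H_j,\ x_j=1]\ge0.45hr-\frac{h\delta}{2\eps}.
\]
Together with \eqref{eq:upperF}, this gives $0.44r\le\gamma/h+\delta/(2\eps)$. By the choice of $h$, we have $\gamma/h\le\gamma/k+0.01r$. Thus $e^{-\eps\Delta}\le3(\gamma/k+\delta/\eps)$, and the theorem follows from $\Delta\le400\alpha s$.
\end{proof}

For $\delta=0$ this matches Theorem~\ref{thm:main}(a). It also shows that approximate privacy saves only a constant factor when $\delta\le\eps\gamma/k$.

\subsection{Bundles}

The linear dependence on $b$ in Theorem~\ref{thm:gs} is necessary. As in the lower bound of Huang and Zhu \cite{HZ18}, we read private information from the goods left to a fixed set of agents. We then apply a packing argument \cite{HT}.

\begin{theorem}
Let $k=b\ge10$, $n=2s$ and $0<\alpha\le1/80$. Suppose that an $\eps$-jointly differentially private algorithm, on all gross substitutes inputs with bundle size $b$, outputs a feasible allocation of welfare at least $\OPT-\alpha n$ with probability at least $1/2$. Then $s\ge b/(640\alpha\eps)$.
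\end{theorem}

\begin{proof}
Put $\Delta=\lceil80\alpha s\rceil\le s$, and choose $S\subseteq[b]$ uniformly at random. Each of $s$ \emph{base} agents gains $1/(2b)$ for every type that she holds. Each of $\Delta$ further agents gains $1/b$ for every type in $S$ that she holds. The remaining agents value nothing. These valuations are scaled matroid rank functions, so they are gross substitutes.

Let $\hat S$ be the set of types held by fewer than $s-\Delta/2$ base agents. In a feasible allocation, each type on which $\hat S$ and $S$ disagree loses at least $\Delta/(4b)$ in welfare. So, with probability at least $1/2$, there are at most $8\alpha sb/\Delta\le b/10$ disagreements.

Now replace the valuations of the $\Delta$ further agents by zero. Then $\hat S$ is independent of $S$. By Hoeffding's inequality, there are at most $b/10$ disagreements with probability at most $e^{-0.32b}$. By \eqref{eq:group}, $e^{-\eps\Delta}/2\le e^{-0.32b}$. Hence $\Delta\ge b/(4\eps)>2$, and $80\alpha s\ge\Delta/2\ge b/(8\eps)$.
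\end{proof}

\section{Conclusion and Open Problems}

The supply needed for jointly private matching is $\Theta(\log(k/\gamma)/(\alpha\eps))$, in the worst case over the number of agents. For gross substitutes with bundles of size $b$, it is $\tilde\Theta(b/(\alpha\eps))$. Both upper bounds hold in the billboard model, while both lower bounds apply to all jointly private algorithms. For these problems, then, the billboard model loses only a constant factor and a polylogarithmic factor, respectively.

The main remaining question is computational. Our polynomial-time matching algorithm pays $T^{3/2}$ for $T$ rounds of localization: a factor $T$ for dividing the privacy budget, and a factor $\sqrt T$ for the accumulation of errors. Removing the second factor would give the optimal supply in polynomial time for all parameters. It is also open how many logarithmic factors the multiplicative guarantee of Theorem~\ref{thm:gs} requires.

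\begin{thebibliography}{99}\small
\bibitem{AZ} Z. Allen-Zhu. How to make the gradients small stochastically: even faster convex and nonconvex SGD. NeurIPS 2018.
\bibitem{ABGGMU} R. Arora, R. Bassily, T. Gonz\'alez, C. Guzm\'an, M. Menart, E. Ullah. Faster rates of convergence to stationary points in differentially private optimization. ICML 2023.
\bibitem{CC} D. Chen, G. A. Chua. Noisy dual mirror descent: a near optimal algorithm for jointly-DP convex resource allocation. NeurIPS 2024.
\bibitem{CT} M. G. Crandall, L. Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78, 1980.
\bibitem{CLRRW} R. Cummings, K. Ligett, J. Radhakrishnan, A. Roth, Z. S. Wu. Coordination complexity: small information coordinating large populations. ITCS 2016.
\bibitem{DLLZ} M. Dinitz, G. Z. Li, Q. C. Liu, F. Zhou. Edge-private matching kernels through local decoding. arXiv:2501.00926.
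\bibitem{DFHPRR} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, A. Roth. Preserving statistical validity in adaptive data analysis. STOC 2015.
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem{DR} C. Dwork, A. Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.} 9, 2014.
\bibitem{FKT} V. Feldman, T. Koren, K. Talwar. Private stochastic convex optimization: optimal rates in linear time. STOC 2020.
\bibitem{FY} S. Fujishige, Z. Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Math. Oper. Res.} 28, 2003.
\bibitem{HT} M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
\bibitem{HHRRW} J. Hsu, Z. Huang, A. Roth, T. Roughgarden, Z. S. Wu. Private matchings and allocations. \emph{SIAM J. Comput.} 45(6), 2016. arXiv:1311.2828.
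\bibitem{HHRW} J. Hsu, Z. Huang, A. Roth, Z. S. Wu. Jointly private convex programming. SODA 2016.
\bibitem{HMRRV} J. Hsu, J. Morgenstern, R. Rogers, A. Roth, R. Vohra. Do prices coordinate markets? STOC 2016.
\bibitem{HZ18} Z. Huang, X. Zhu. Near optimal jointly private packing algorithms via dual multiplicative weight update. SODA 2018.
\bibitem{HZ19} Z. Huang, X. Zhu. Scalable and jointly differentially private packing. ICALP 2019.
\bibitem{KPRU} M. Kearns, M. Pai, A. Roth, J. Ullman. Mechanism design in large games: incentives and privacy. ITCS 2014.
\bibitem{KC} A. S. Kelso, V. P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1982.
\bibitem{LT} J. Liu, K. Talwar. Private selection from private candidates. STOC 2019.
\bibitem{MT} F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
\bibitem{MPX} G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
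\bibitem{MVV} K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 1987.
\bibitem{Tardos} \'E. Tardos. A strongly polynomial minimum cost circulation algorithm. \emph{Combinatorica} 5, 1985.
\end{thebibliography}

\end{document}
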